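\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb E}

\title{Triangle-free $P_t$-free graphs with chromatic number linear in $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest chromatic number of a triangle-free $P_t$-free graph is $\Theta(t)$.
The upper bound comes from the classical path argument of Gy\'arf\'as, while the best known lower bound was $\Omega(t/\log t)$.
More strongly, for every $k$ we construct a triangle-free $k$-chromatic graph whose induced matchings have only $O(k)$ edges.
This disproves conjectures of Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel on induced paths, cycles and forests in triangle-free graphs.

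As a consequence, for every $k\ge 4$ there is some $t=O(k)$ such that there are infinitely many $k$-critical $(P_t,C_3)$-free graphs and $k$-colorability of $(P_t,C_3)$-free graphs is NP-complete.
Both statements are best possible up to the constant factor.

We also show that a graph of minimum degree $d\ge3$ and girth at least $2h+3$ has an induced path on more than $(d-1)^h/(eh)$ vertices.
\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ gives each vertex one of $k$ colors so that adjacent vertices get different colors.
The least $k$ for which one exists is the \emph{chromatic number} $\chi(G)$.
A graph is \emph{$k$-vertex-critical} if its chromatic number is $k$ and drops whenever a vertex is deleted.
We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices, and call a graph \emph{$(H_1,H_2)$-free} if neither $H_1$ nor $H_2$ is an induced subgraph of it.
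An \emph{induced matching} is an induced subgraph in which every vertex has degree one.

Two questions are basic to the coloring of graphs without long induced paths and short cycles.
Which chromatic numbers occur in such a class?
And when is the list of critical graphs finite, so that non-colorability has certificates of constant size?
Goedgebeur and Schaudt~\cite{GS} studied both by exhaustive generation.
Among other things, they showed that $P_{11}$-free graphs of girth at least five are 3-colorable, and conjectured that there are exactly seven 4-critical $(P_7,C_3)$-free graphs.
A computer search treats one choice of the parameters at a time.
Here we determine, for triangle-free graphs and any number of colors, the order of magnitude of the path length at which the answers change.

Let $f(t)$ be the largest chromatic number of a $(P_t,C_3)$-free graph.
For example, $f(6)=4$ by a theorem of Randerath et al.~\cite{RST}.
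In 1987, Gy\'arf\'as~\cite{Gy} proved that $P_t$-free graphs with clique number $\omega$ are $(t-1)^{\omega-1}$-colorable, so $f(t)\le t-1$.
His path argument has become a standard tool, and it was refined by Gravier et al.~\cite{GHM} and recently by Oum~\cite{Oum}.

Gy\'arf\'as also observed that graphs without large stable sets give a lower bound, and he asked for the gap to be narrowed.
With Kim's Ramsey graphs~\cite{Kim} one obtains $f(t)=\Omega(t/\log t)$, and to our knowledge no better construction has appeared.
In the analogous problem where a star is forbidden instead of a path, the Ramsey bound is the truth, by Johansson's theorem~\cite{Joh}.
Aravind et al.\ conjectured that the same holds for paths, and even for all forests.

\begin{conjecture}[Aravind et al.~\cite{ACC}]\label{conj}
The following assertions hold.
\begin{enumerate}[(a)]
\item Every triangle-free graph with chromatic number $k$ has an induced path on $\Omega(k\log k)$ vertices.
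\item Every triangle-free graph with chromatic number $k\ge3$ has an induced cycle of length $\Omega(k\log k)$.
\item For every forest $H$ on $t$ vertices, triangle-free $H$-free graphs have chromatic number $O(t/\log t)$, with an absolute implied constant.
\end{enumerate}
\end{conjecture}

They proved these statements for regular graphs of girth at least five, and (a) and (b) also for all graphs of girth at least 21.
Our main result shows that all three are false in general.

\begin{theorem}\label{thm:main}
There is an integer $\gamma$ such that, for every $k\ge1$, some triangle-free graph with chromatic number $k$ has no induced matching with $\gamma k$ edges.
For large $k$, the graph can be chosen with at most $k^{2.01}$ vertices.
\end{theorem}

A path or cycle on at least $3s$ vertices contains an induced matching with $s$ edges.
So these graphs have no induced path or cycle on $3\gamma k$ or more vertices.
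Altogether we obtain the following results.
\begin{itemize}
\item We have $f(t)=\Theta(t)$. Thus, for triangle-free graphs, no refinement of the path argument can gain more than a constant factor.
\item For every $k\ge4$, the least $t$ for which there are infinitely many $k$-vertex-critical $(P_t,C_3)$-free graphs is $\Theta(k)$.
\item For every $k\ge4$, the $k$-colorability problem is NP-complete on $(P_t,C_3)$-free graphs for some $t=O(k)$. It is trivial for $t\le k+1$.
\item A $P_t$-free graph of girth at least $2h+3$ is $k$-colorable whenever $k\ge3$ and $t\le (k-1)^h/(eh)$.
\end{itemize}

The second and third results build on the case $k=4$.
Zhou et al.~\cite{ZJSGH} found infinitely many 4-vertex-critical $(P_{11},C_3)$-free graphs.
Huang et al.~\cite{HJP} proved that 4-colorability is NP-complete on $(P_{22},C_3)$-free graphs, which was improved to $P_{19}$ by Jaworska et al.~\cite{JKMM}.
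For general $k$, the hardness result of~\cite{HJP} needs a path length exponential in $k$.
The fourth result is independent of Theorem~\ref{thm:main}, and it shows that larger girth changes the picture.
Our constants are far too large to affect the small cases considered in~\cite{GS}.

Our graph is a variant of the random construction which Hefty, Horn, King and Pfender~\cite{HHKP} introduced to bound the Ramsey number $R(3,k)$.
They overlay two blow-ups of random graphs, with parts of polylogarithmic size, and show that all stable sets are small.
We use parts of polynomial size, so our graph has stable sets far larger than $k$.
The point is that these sets are essentially confined to a short list of random-looking sets.
Coloring the graph then amounts to solving a random set cover problem, and this costs the extra logarithmic factor.
At the same time, the large stable sets do not create large induced matchings.

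In the next section we describe the graph and analyze its stable sets and induced matchings.
The results listed above are derived in Section~\ref{sec:results}.

\section{A random triangle-free graph}

\subsection{Preparation}

All logarithms are natural.
Let $q$ be a sufficiently large multiple of $1000$, and put
\[
n=\frac{q^2}{1000},\qquad p=\frac1q,\qquad M=q^{0.01},\qquad m=2\lceil 500\,q\log q\rceil,\qquad \ell=\lceil 100\log q\rceil .
\]
An event holds \emph{with high probability} if its probability tends to one as $q\to\infty$.
We use the Chernoff bounds in the following form: if $X$ is a sum of independent indicator variables and $s>0$, then
\begin{equation}\label{eq:chernoff}
\Pr(X\ge s)\le (e\,\E X/s)^s\qquad\text{and}\qquad \Pr(X\le \E X/2)\le e^{-\E X/8}.
\end{equation}

Let $R$ and $B$ be disjoint sets of size $n$, whose elements we call \emph{red} and \emph{blue points}.
We define two independent random graphs on $R\cup B$.
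In $H$, each pair of points of the same color is an edge with probability $p$.
In $F$, each pair of points of different colors is an edge with probability $M/n$.
All choices are independent, and there are no other edges.
Throughout this section, $N(v)$ is the neighborhood of the point $v$ in $H$.

We regard $E(F)$ as a subset of $R\times B$.
For $x=(a,b)\in R\times B$ we call $a$ and $b$ the red and the blue \emph{coordinate} of $x$, and put
\[
T(x)=N(a)\cup N(b).
\]
The \emph{hub} of a point $v$ is the set
\[
S_v=\{x\in E(F): v\in T(x)\}.
\]

The first lemma collects some routine properties of $H$ and $F$.

\begin{lemma}\label{lem:basic}
With high probability, the following assertions hold.
\begin{enumerate}[(a)]
\item Every point has degree at most $q$ in $H$ and at most $3M$ in $F$. Any two points have at most $\log q$ common neighbors in $H$.
\item For distinct points $v,w$ we have $|S_v|\le q^{1.02}$ and $|S_v\cap S_w|\le q^{0.02}$.
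\item Any $s\le q^{1.1}$ points span at most $3s$ edges of $F$. Any $s\le q^{0.1}$ points span at most $3s$ edges of $H$.
\item Any set of at most $2m$ points spans at most $q^{1.1}$ edges of $H$.
\item For every set $A$ of $m$ points, at most $27m\log q$ edges lie in a triangle of $H[A]$.
\item For every set $Q$ of $2\ell$ points of one color, at most $\ell^2/20$ points outside $Q$ have two or more $H$-neighbors in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three quantities in (a) have expectation at most $q/1000$, $M$ and $1/1000$, respectively.
By~\eqref{eq:chernoff}, each exceeds its bound with probability smaller than any fixed power of $1/q$.
A union bound gives (a).

By (a) we have $|S_v|\le 3Mq$, and $|S_v\cap S_w|\le 3M\log q$ if $v$ and $w$ have the same color.
If their colors differ, then $S_v\cap S_w$ is the set of edges of $F$ between $N(v)$ and $N(w)$.
Given $H$ with maximum degree at most $q$, its expected size is at most $q^2M/n=1000M$.
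So its size exceeds $3000M$ with probability at most $(e/3)^{3000M}$, and (b) follows.

For (c), let $\pi$ be the relevant edge probability, $M/n$ or $p$.
In both cases $s\pi\le q^{-0.8}$.
A fixed set of $s$ points spans at least $3s$ edges with probability at most $(s\pi)^{3s}$.
There are at most $q^{2s}$ such sets, and $\sum_{s\ge1}q^{2s}q^{-2.4s}=o(1)$.

For (d), a fixed set of $2m$ points spans $O(q\log^2q)$ edges in expectation.
It therefore spans more than $q^{1.1}$ edges with probability at most $\exp(-q^{1.1})$.
There are only $\exp(O(q\log^2q))$ such sets.

For (e) we count edge-disjoint triangles, as in~\cite{Kri}.
The probability that some set of $m$ points spans $3m$ edge-disjoint triangles is at most
\[
q^{2m}\,\frac{(m^3p^3)^{3m}}{(3m)!}\le\left(\frac{q^2(mp)^9}{m^3}\right)^m=o(1).
\]
So in each $H[A]$, a maximal family of edge-disjoint triangles has at most $9m$ edges.
Every triangle of $H[A]$ uses one of these edges.
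By (a), the graph $H[A]$ has at most $9m\log q$ triangles, which gives (e).

For (f), fix $Q$.
The points outside $Q$ behave independently, and the expected number of those with two or more neighbors in $Q$ is at most $2\ell^2p^2n=\ell^2/500$.
Hence the bound fails with probability at most $(e/25)^{\ell^2/20}\le e^{-\ell^2/10}$.
There are at most $q^{4\ell}\le e^{\ell^2/25}$ choices for $Q$.
\end{proof}

Each hub contains a fraction of about $1/q$ of $E(F)$.
The next lemma says that order $q\log q$ hubs are nevertheless needed to cover most of $E(F)$.
This is the source of the logarithmic gain.

\begin{lemma}\label{lem:cover}
With high probability, for every set $D$ of at most $(q\log q)/1000$ points, at least $q^{2.005}$ edges of $F$ lie outside $\bigcup_{v\in D}S_v$.
\end{lemma}

\begin{proof}
Fix $D$.
Each point outside $D$ has no $H$-neighbor in $D$ with probability at least $(1-p)^{|D|}\ge q^{-0.0011}$, and these events are independent.
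In each color, the expected number of such points is at least $2q^{1.998}$.
So with probability at least $1-2\exp(-q^{1.998}/4)$ there are at least $q^{1.998}$ of them in each color.

An edge of $F$ between two such points lies in no $S_v$ with $v\in D$.
Given $H$ as above, the expected number of these edges is at least $q^{3.996}M/n=1000q^{2.006}$.
Thus there are fewer than $q^{2.005}$ of them with probability at most $\exp(-q^2)$.
A union bound over the $\exp(O(q\log^2q))$ choices of $D$ completes the proof.
\end{proof}

For $U\subseteq R\times B$ and a point $v$, let $U_v=\{x\in U:v\in T(x)\}$.
We call $v$ \emph{light} for $U$ if $|U_v|\le q^{0.7}$, and \emph{heavy} otherwise.
Sorting the points by the size of $U_v$ follows~\cite{HHKP}.

\begin{lemma}\label{lem:light}
With high probability, the following holds for every set $U\subseteq R\times B$ of size $m$ in which no point occurs more than $3M$ times as a coordinate.
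At most $m^2/100$ pairs of elements of $U$ are contained in a set $U_v$ with $v$ light.
\end{lemma}

\begin{proof}
Fix $U$.
Let $\mu(u)\le 3M$ be the number of elements of $U$ with coordinate $u$, and let $J=\{u:\mu(u)>0\}$.
The values of $\mu$ add up to $m$ in each color, and $|J|\le 2m$.
For a point $v$, put
\[
W_v=|U_v|=\sum_{u\in N(v)}\mu(u),\qquad
Z_v=\begin{cases}\sum_{\{u,u'\}\subseteq N(v)}\mu(u)\mu(u')&\text{if $v$ is light,}\\ 0&\text{otherwise,}\end{cases}
\]
where the last sum is over pairs of distinct points.
Note that $Z_v\le q^{0.7}W_v$ in both cases.
At most $3Mm$ pairs of elements of $U$ share a coordinate.
Hence the number of pairs we have to bound is at most $3Mm+\sum_vZ_v$.

If Lemma~\ref{lem:basic}(d) holds, then
\[
\sum_{v\in J}Z_v\le q^{0.7}\cdot 3M\cdot 2|E(H[J])|\le 6q^{1.81}=o(m^2).
\]
It thus suffices to show that, with high probability, $\sum_{v\notin J}Z_v\le m^2/200$ for all $U$.

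The variables $Z_v$ with $v\notin J$ are independent, since $Z_v$ depends only on the edges between $v$ and $J$.
Put $\theta=q^{-0.1}$ and $\lambda=q^{-0.8}$, so that $\lambda Z_v\le\theta W_v$.
Since $\theta\mu(u)\le1$ for all $u$, we have $\E e^{\theta W_v}\le e^{2p\theta m}$.
Using $e^z\le1+ze^z$, and summing over the pairs $\{u,u'\}$ of points with the color of $v$, we get
\[
\E e^{\lambda Z_v}\le 1+\lambda\,\E\big[Z_ve^{\theta W_v}\big]
\le 1+\lambda\sum_{\{u,u'\}}\mu(u)\mu(u')\,p^2e^{6\theta M}e^{2p\theta m}
\le 1+\lambda m^2p^2 .
\]
The last step holds because $\theta M$ and $p\theta m$ tend to zero.
There are $2n$ points and $2np^2=1/500$, so Markov's inequality gives
\[
\Pr\Big(\sum_{v\notin J}Z_v\ge \frac{m^2}{200}\Big)\le\exp\Big(\frac{\lambda m^2}{500}-\frac{\lambda m^2}{200}\Big)\le\exp(-q^{1.2}).
\]
There are at most $n^{2m}=\exp(O(q\log^2q))$ choices for $U$, and the lemma follows.
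\end{proof}

\subsection{The construction}

We define a graph $G$ with vertex set $E(F)$.
Two distinct vertices $x=(a,b)$ and $y=(a',b')$ are adjacent in $G$ if and only if
\begin{enumerate}[(i)]
\item $aa'\in E(H)$ or $bb'\in E(H)$, and
\item $T(x)\cap T(y)=\emptyset$.
\end{enumerate}
We call the edge $xy$ \emph{red} if $aa'\in E(H)$, and \emph{blue} if $bb'\in E(H)$. It may be both.
By (ii), every hub is a stable set of $G$.

\begin{lemma}\label{lem:trianglefree}
The graph $G$ is triangle-free.
\end{lemma}

\begin{proof}
In a triangle $xyz$, two edges have a common color, say $xy$ and $xz$ are red.
Then the red coordinate of $x$ lies in $T(y)\cap T(z)$, contrary to (ii).
\end{proof}

A pair $\{x,y\}\subseteq R\times B$ is \emph{open} if $T(x)\cap T(y)=\emptyset$.
So two vertices of $G$ form an open pair exactly when no hub contains both.
A subset of $R\times B$ is \emph{spread} if its red coordinates are pairwise distinct or its blue coordinates are pairwise distinct.

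\begin{lemma}\label{lem:edges}
With high probability, every spread set $U\subseteq V(G)$ of size $m$ that contains at least $m^2/8$ open pairs spans more than $m$ edges of $G$.
\end{lemma}

\begin{proof}
By symmetry, we only consider sets with distinct red coordinates.
Fix such a set $U\subseteq R\times B$ of size $m$, and let $A$ be its set of red coordinates.
Let $\Pi$ be the set of pairs $\{a,a'\}\subseteq A$ for which the corresponding elements $x,y\in U$ satisfy $T(x)\cap T(y)\subseteq A$.
Every open pair of $U$ gives its own member of $\Pi$.

The set $\Pi$ is determined by the edges of $H$ that do not have both ends in $A$.
Condition on these edges, and suppose that $|\Pi|\ge m^2/8$.
The members of $\Pi$ are then still edges of $H$ independently with probability $p$.
By~\eqref{eq:chernoff}, more than $pm^2/16\ge62m\log q$ of them are edges, except with probability at most $e^{-pm^2/64}\le e^{-15m\log q}$.
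There are at most $n^{2m}\le e^{4m\log q}$ choices for $U$.
So with high probability this conclusion holds for all $U$ with $|\Pi|\ge m^2/8$, and Lemma~\ref{lem:basic}(e) holds too.

Now let $U$ be as in the statement.
At least $35m\log q>m$ members of $\Pi$ are edges of $H$ that lie in no triangle of $H[A]$.
For each of them, the corresponding vertices $x,y$ satisfy (i).
They also satisfy (ii), since a point of $T(x)\cap T(y)$ would lie in $A$ and complete such a triangle.
\end{proof}

From now on we fix $H$ and $F$ for which the conclusions of Lemmas~\ref{lem:basic}, \ref{lem:cover}, \ref{lem:light} and~\ref{lem:edges} hold.
The rest of the argument is deterministic.

\subsection{Stable sets and induced matchings}

Call a set $W\subseteq V(G)$ \emph{thin} if $G[W]$ has maximum degree at most one.
Stable sets and vertex sets of induced matchings are thin, and so are all subsets of thin sets.

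\begin{lemma}\label{lem:majority}
If $U\subseteq V(G)$ is spread and thin, and $|U|=m$, then some hub contains more than $2m/3$ vertices of $U$.
\end{lemma}

\begin{proof}
Suppose not.
For every set $L$ of points that are heavy for $U$, Lemma~\ref{lem:basic}(b) and inclusion--exclusion give
\[
|L|\,q^{0.7}\le\sum_{v\in L}|U_v|\le m+|L|^2q^{0.02}.
\]
This is impossible for $|L|=\lceil q^{0.4}\rceil$.
So there are fewer heavy points than that, and the sum of $|U_v|$ over all of them is at most $(1+o(1))m$.
Hence the number of pairs contained in a set $U_v$ with $v$ heavy is at most
\[
\frac12\cdot\frac{2m}3\cdot(1+o(1))m=\Big(\frac13+o(1)\Big)m^2 .
\]
By Lemma~\ref{lem:basic}(a), we may apply Lemma~\ref{lem:light} to $U$.
It follows that $U$ contains at least $(\frac12-\frac13-\frac1{100}-o(1))m^2\ge m^2/8$ open pairs.
By Lemma~\ref{lem:edges}, $U$ spans more than $m$ edges, so it is not thin.
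\end{proof}

We can now describe all thin sets.

\begin{lemma}\label{lem:structure}
Every thin set is contained in the union of at most six hubs and at most $6m$ further vertices.
\end{lemma}

\begin{proof}
We begin with spread sets.

\begin{claim}\label{clm:spread}
If $W$ is spread and thin, then some hub contains all but at most $m$ vertices of $W$.
\end{claim}

We may assume that $|W|\ge m$.
By Lemma~\ref{lem:majority}, some hub $S_v$ contains more than $m/2$ vertices of $W$.
If $|W\setminus S_v|\ge m/2$, form a set $U$ from $m/2$ vertices of $W\cap S_v$ and $m/2$ vertices of $W\setminus S_v$.
The hub $S_v$ contains exactly $m/2$ vertices of $U$.
By Lemma~\ref{lem:basic}(b), every other hub contains at most $m/2+q^{0.02}\le 2m/3$ of them.
This contradicts Lemma~\ref{lem:majority} and proves Claim~\ref{clm:spread}.
\medskip

Now let $W$ be thin with $|W|\le q^{1.05}$, and view it as a set of edges of $F$.
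By Lemma~\ref{lem:basic}(c), the edges of any subset $W'\subseteq W$ have at least $|W'|/3$ distinct ends.
By Hall's theorem, we can assign each edge of $W$ to one of its ends so that no point receives more than three edges.
The edges assigned to red points split into three sets with distinct red coordinates, and likewise for blue.
So $W$ is the union of six spread sets, and Claim~\ref{clm:spread} gives the assertion for $W$.

In particular, $|W|\le 6q^{1.02}+6m<\lfloor q^{1.05}\rfloor$.
Thus there is no thin set of size $\lfloor q^{1.05}\rfloor$, and hence no larger one.
\end{proof}

\begin{lemma}\label{lem:chi}
We have $\chi(G)>(q\log q)/6000$.
\end{lemma}

\begin{proof}
Suppose that $G$ has a coloring with $k\le(q\log q)/6000$ colors.
Applying Lemma~\ref{lem:structure} to each color class, we find at most $6k\le(q\log q)/1000$ hubs that cover all but $6km$ vertices of $G$.
As $6km=O(q^2\log^2q)$, this contradicts Lemma~\ref{lem:cover}.
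\end{proof}

Lemma~\ref{lem:structure} also reduces the study of induced matchings to matchings between two hubs.
If the two hubs belong to points of different colors, we need one more fact about $H$.

\begin{lemma}\label{lem:comatching}
Let $w$ be a point, and let $b_1,\ldots,b_\ell\notin N(w)$ and $b'_1,\ldots,b'_\ell\in N(w)$ be distinct points of the same color as $w$.
Then $N(b_i)\cap N(b'_j)=\emptyset$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $Q$ consist of the $2\ell$ points $b_i$ and $b'_j$.
Let $Q'$ be the set of points outside $Q$ with at least six neighbors in $Q$.
By Lemma~\ref{lem:basic}(f), we have $|Q\cup Q'|\le q^{0.1}$.
So Lemma~\ref{lem:basic}(c) yields
\[
6|Q'|\le|E(H[Q\cup Q'])|\le 3(2\ell+|Q'|).
\]
Hence $|Q'|\le2\ell$, and $Q\cup Q'$ spans at most $12\ell$ edges.

Say that a point \emph{serves} the pair $(i,j)$ if it is adjacent to both $b_i$ and $b'_j$.
A point outside $Q\cup Q'$ has at most five neighbors in $Q$, so it serves at most six pairs.
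By Lemma~\ref{lem:basic}(f), all these points together serve at most $0.3\ell^2$ pairs.

There are at most $24\ell$ choices of a point $u\in Q\cup Q'$ and an index $i$ with $u\in N(b_i)$.
For each of them $u\neq w$, because $b_i\notin N(w)$.
By Lemma~\ref{lem:basic}(a), $u$ is then adjacent to at most $\log q$ of the points $b'_j$.
So the points of $Q\cup Q'$ serve at most $24\ell\log q\le0.24\ell^2$ pairs.
In total, at most $0.54\ell^2<\ell(\ell-1)$ pairs are served.
\end{proof}

\begin{lemma}\label{lem:matching}
The graph $G$ has no induced matching with $66m$ edges.
\end{lemma}

\begin{proof}
Suppose it has one.
By Lemma~\ref{lem:structure}, at least $60m$ of its edges have both ends in a union of at most six hubs.
Hubs are stable, and six hubs form 15 pairs.
So there are distinct points $v,w$ and an induced matching $x_1y_1,\ldots,x_{4m}y_{4m}$ with
\[
x_i\in S_v\setminus S_w\qquad\text{and}\qquad y_i\in S_w\setminus S_v\qquad\text{for all }i.
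\]

First assume that $v$ and $w$ have the same color, say blue.
By Lemma~\ref{lem:basic}(c), the vertices $x_i$ use at least $4m/3$ distinct points as coordinates.
Their blue coordinates lie in $N(v)$, which has size at most $q$.
So they have at least $4m/3-q\ge m$ distinct red coordinates, and the same holds for the vertices $y_i$.
We can therefore choose $m/2$ of the $x_i$ and $m/2$ of the $y_i$ so that all $m$ red coordinates are distinct.
The resulting set is spread and thin.
Each of $S_v$ and $S_w$ contains exactly $m/2$ of its vertices, and every other hub contains at most $2q^{0.02}$.
This contradicts Lemma~\ref{lem:majority}.

So we may assume that $v$ is red and $w$ is blue.
By the symmetry that exchanges the two colors together with the two sides of the matching, we may assume that at least $2m$ of the edges $x_iy_i$ are red.
The red coordinate of every $x_i$ lies in $N(v)$.
Hence, for at least $2m/q\ge\ell$ of the red edges, the end $x_i$ has the same red coordinate $a$.
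After renumbering, let these edges be $x_iy_i$ for $1\le i\le\ell$, and write $x_i=(a,b_i)$ and $y_i=(a'_i,b'_i)$.

Since $x_jy_j$ is a red edge, we have
\[
aa'_j\in E(H),\qquad N(a)\cap N(a'_j)=\emptyset,\qquad N(b_j)\cap N(b'_j)=\emptyset .
\]
For $i\ne j$, the vertices $x_i$ and $y_j$ thus satisfy (i).
They are not adjacent, so they violate (ii), and the only way to do so is
\[
N(b_i)\cap N(b'_j)\ne\emptyset .
\]
Thus $N(b_i)$ and $N(b'_j)$ are disjoint exactly when $i=j$.
In particular, the points $b_i$ are distinct, and so are the points $b'_j$.
Finally, $b_i\notin N(w)$ because $x_i\notin S_w$, and $b'_j\in N(w)$ because $y_j\in S_w$.
This contradicts Lemma~\ref{lem:comatching}.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The chromatic number of $(P_t,C_3)$-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be large, and let $q$ be the least multiple of $1000$ with $q\log q\ge6000k$.
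Then $q\log q\le7000k$ and $q\le k$.
By Lemmas~\ref{lem:trianglefree} and~\ref{lem:chi}, the graph $G$ is triangle-free and $\chi(G)>k$.
By Lemma~\ref{lem:matching}, it has no induced matching with $66m\le5\cdot10^8k$ edges.
It has at most $3Mn\le k^{2.01}$ vertices.
Any induced subgraph of $G$ with chromatic number exactly $k$ is as required.

For the finitely many remaining values of $k$, take any triangle-free graph with chromatic number $k$, and enlarge $\gamma$ if necessary.
\end{proof}

\begin{theorem}\label{thm:linear}
For every $t\ge2$ we have $\lfloor t/(3\gamma)\rfloor\le f(t)\le t-1$.
Moreover, all three parts of Conjecture~\ref{conj} are false.
\end{theorem}

\begin{proof}
The graphs of Theorem~\ref{thm:main} have no induced path or cycle on at least $3\gamma k$ vertices.
This gives the lower bound and refutes the conjecture, where for part (c) the forest is a path.

The upper bound is due to Gy\'arf\'as~\cite{Gy}.
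We recall his proof, since we later need that it finds the coloring in polynomial time.
Let $X$ be a connected triangle-free graph in which every induced path starting at the vertex $v$ has at most $r$ edges.
We color $X-v$ with $r$ colors, by induction on $r$.
If $r=0$, there is nothing to color.
Otherwise, give color $r$ to all neighbors of $v$.
For each component $K$ of the graph induced by the non-neighbors of $v$, pick a neighbor $u$ of $v$ that has a neighbor in $K$.
In $X[V(K)\cup\{u\}]$, every induced path starting at $u$ has at most $r-1$ edges.
So $K$ can be colored with the colors $1,\ldots,r-1$.
If $X$ is $P_t$-free, we take $r=t-2$ and use one more color for $v$.
\end{proof}

With high probability, every vertex of $G$ lies in at least $np$ of the $2n$ hubs.
Then the fractional chromatic number of $G$ is at most $2q=O(k/\log k)$.
So the fractional version of Conjecture~\ref{conj}(a) survives our construction.

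\begin{question}
Do $(P_t,C_3)$-free graphs have fractional chromatic number $O(t/\log t)$?
\end{question}

We made no attempt to optimize $\gamma$, and we do not know whether $f(t)/t$ converges.

\subsection{$k$-critical $(P_t,C_3)$-free graphs}

If $t\le k$, then every $(P_t,C_3)$-free graph is $(k-1)$-colorable by Theorem~\ref{thm:linear}.
We now show that multiplying $t$ by a constant already leads to the opposite extreme.

\begin{theorem}\label{thm:critical}
There is a constant $\gamma'$ such that the following assertions hold for all $k\ge4$ and $t\ge\gamma'k$.
\begin{enumerate}[(a)]
\item There are infinitely many $k$-vertex-critical $(P_t,C_3)$-free graphs.
\item It is NP-complete to decide whether a $(P_t,C_3)$-free graph is $k$-colorable.
\end{enumerate}
\end{theorem}

By an observation of Ho\`ang et al.~\cite{HMRSV}, part (a) also gives infinitely many $k$-critical $(P_t,C_3)$-free graphs in the sense of~\cite{GS}.
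For the proof we need two known results.

\begin{theorem}[Zhou et al.~\cite{ZJSGH}]\label{thm:zhou}
There are infinitely many $4$-vertex-critical $(P_{11},C_3)$-free graphs.
\end{theorem}

\begin{theorem}[Huang et al.~\cite{HJP}]\label{thm:hjp}
It is NP-complete to decide whether a $(P_{22},C_3)$-free graph is $4$-colorable.
\end{theorem}

The next lemma removes all but three or four colors from the palette.
As in~\cite{HJP}, equal colors are forced by deleting edges from a critical graph.
To keep induced paths short, we use a number of gadgets that does not depend on $k$.
We may assume that $\gamma\ge2$.

\begin{lemma}\label{lem:palette}
Fix $j\in\{3,4\}$ and $k\ge j$, and put $\tau=3\gamma(k+1)$.
Given a $(P_{22},C_3)$-free graph $X$, one can construct in polynomial time a $(P_{127\tau},C_3)$-free graph $X^*$ that contains $X$ as an induced subgraph and has the following property.
For every $Y\subseteq V(X)$, the graph $X^*-Y$ is $k$-colorable if and only if $X-Y$ is $j$-colorable.
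\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, there is a $(k+1)$-vertex-critical $(P_\tau,C_3)$-free graph $\Gamma$.
Fix a vertex $z$ of $\Gamma$, and let $\Gamma_0=\Gamma-z$.

Delete the edges at $z$ one by one until the graph becomes $k$-colorable, and let $zz'$ be the last edge deleted.
We call the resulting graph an \emph{equality gadget} with terminals $z$ and $z'$.
Adding a new vertex $z''$ adjacent only to $z'$ gives an \emph{inequality gadget} with terminals $z$ and $z''$.
A coloring of the terminals extends to a $k$-coloring of the first gadget exactly when the two colors are equal, and of the second exactly when they differ.
Both gadgets are triangle-free and have non-adjacent terminals.
Deleting the terminals leaves an induced subgraph of $\Gamma_0$.

For $I\subseteq N_\Gamma(z)$, let $\varphi(I)$ be the least number of colors that appear on $I$ in a $k$-coloring of $\Gamma_0$.
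We have $\varphi(\emptyset)=0$ and $\varphi(N_\Gamma(z))=k$, and adding a vertex to $I$ increases $\varphi$ by at most one.
So we can fix $I$ with $\varphi(I)=k-j$.
This set is stable, as $\Gamma$ is triangle-free.

Using the proof of Theorem~\ref{thm:linear}, partition $V(X)$ into stable sets $X_1,\ldots,X_{21}$, some possibly empty.
We obtain $X^*$ from $X$ as follows.
\begin{itemize}
\item For $1\le i\le21$, add a copy $\Gamma_i$ of $\Gamma_0$, with $I_i$ the copy of $I$, and add new vertices $u_{i,1},\ldots,u_{i,j}$.
\item For each $i$, add all edges between $I_i$ and $X_i\cup\{u_{i,1},\ldots,u_{i,j}\}$. We call them the \emph{links} of index $i$.
\item For $1\le\alpha<\beta\le j$, attach a new inequality gadget with terminals $u_{1,\alpha}$ and $u_{1,\beta}$.
\item For $2\le i\le 21$ and $1\le \alpha\le j$, attach a new equality gadget with terminals $u_{1,\alpha}$ and $u_{i,\alpha}$.
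\end{itemize}
The links of index $i$ join two stable sets, and they are the only edges leaving $\Gamma_i$.
So no link lies in a triangle.
As the terminals are pairwise non-adjacent, any other triangle would lie in $X$, in some $\Gamma_i$, or in a single gadget.
Hence $X^*$ is triangle-free.

Consider a $k$-coloring of $X^*-Y$.
After renaming the colors, the gadgets force every $u_{i,\alpha}$ to have color $\alpha$.
The set $I_i$ avoids the colors $1,\ldots,j$ and receives at least $k-j$ colors, so it receives all the others.
Thus $X_i\setminus Y$ uses only the colors $1,\ldots,j$.
Conversely, given a $j$-coloring of $X-Y$, color each $\Gamma_i$ so that $I_i$ receives only the colors $j+1,\ldots,k$.
Give $u_{i,\alpha}$ color $\alpha$, and extend the coloring to the gadgets.

Finally, let $P$ be an induced path of $X^*$.
It contains at most $84$ terminals.
It contains at most two links of each index, since these links form a complete bipartite graph and $P$ is induced.
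Deleting the terminals and the links from $P$ leaves at most $84+42+1=127$ subpaths.
Each is an induced path of $X$ or of a copy of an induced subgraph of $\Gamma_0$.
As $\tau\ge22$, the path $P$ has at most $127(\tau-1)+84<127\tau$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Take $\gamma'=500\gamma$, so that $\gamma'k\ge127\cdot3\gamma(k+1)$ for $k\ge4$.
Part (b) follows from Theorem~\ref{thm:hjp} and Lemma~\ref{lem:palette} with $j=4$.

For (a), let $X$ be a graph from Theorem~\ref{thm:zhou}, and apply Lemma~\ref{lem:palette} with $j=3$ and with $k-1$ in place of $k$.
Then $X^*$ is not $(k-1)$-colorable, but $X^*-x$ is for every $x\in V(X)$.
A minimal induced subgraph of $X^*$ that is not $(k-1)$-colorable is $k$-vertex-critical, and it contains all of $X$.
Since $X$ can be arbitrarily large, (a) follows.
\end{proof}

\subsection{Graphs of larger girth}

Golovach et al.~\cite{GPS} gave lower bounds on the longest induced path in a 4-chromatic graph of given girth.
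Goedgebeur and Schaudt~\cite{GS} improved them for girth five, six and seven.
Aravind et al.~\cite{ACC} found induced cycles whose length is exponential in the girth, with a smaller exponent than the one below.

By the Moore bound, a graph of minimum degree $d$ and girth at least $2h+3$ has more than $(d-1)^{h+1}$ vertices.
We show that a single induced path comes within a factor $eh(d-1)$ of this number.
The proof uses the counting method of Rosenfeld~\cite{Ros}.

\begin{theorem}\label{thm:girth}
Let $d\ge3$ and $h\ge1$.
Every graph with minimum degree at least $d$ and girth at least $2h+3$ has an induced path on more than $(d-1)^h/(eh)$ vertices.
\end{theorem}

\begin{proof}
Let $a_i$ be the number of sequences $v_1,\ldots,v_i$ that form an induced path in this order, and put $\beta=(d-1)h/(h+1)$.
As $a_1>0$, it suffices to prove that $a_{i+1}\ge\beta a_i$ for all $1\le i\le(d-1)^h/(eh)$.
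We use induction on $i$.

An induced path $v_1,\ldots,v_i$ can be extended in at least $d-1$ ways by a neighbor $v_{i+1}$ of $v_i$ that is not on the path.
Call the extended sequence \emph{bad} if $v_{i+1}$ is adjacent to some $v_j$ with $j<i$.
In that case the girth condition gives $j\le i-2h-1$.
So $v_{i+1-h},\ldots,v_{i+1},v_j$ is a path with $h+1$ edges.
It is the only such path between its ends, since a second one would create a cycle of length at most $2h+2$.
Hence a bad sequence is determined by $v_1,\ldots,v_{i+1-h}$ and $j$.

If there are bad sequences at all, their number is thus at most $i\,a_{i+1-h}$, which by induction is at most $i\beta^{1-h}a_i$.
Therefore $a_{i+1}\ge(d-1-i\beta^{1-h})a_i$.
This is at least $\beta a_i$, because
\[
(d-1-\beta)\beta^{h-1}=\frac{(d-1)^h}{h}\Big(\frac h{h+1}\Big)^h\ge\frac{(d-1)^h}{eh}\ge i.\qedhere
\]
\end{proof}

A graph that is not $k$-colorable has an induced subgraph of minimum degree at least $k$.
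So for $k\ge3$, every $P_t$-free graph of girth at least $2h+3$ is $k$-colorable if $t\le(k-1)^h/(eh)$.
The growth rate is right up to a constant factor in the exponent, since Erd\H{o}s~\cite{Erd} constructed graphs of girth at least $g$ and chromatic number greater than $k$ on $k^{O(g)}$ vertices.

Taking $h=2$, we see that a $k$-chromatic graph of girth at least seven has an induced path on $\Omega(k^2)$ vertices.
Thus Conjecture~\ref{conj}(a), which fails for girth four, holds with room to spare from girth seven on.

\end{document}
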